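# Directional splitting of the QCD electric screening mass through $g^6$ in hot, dense and magnetized matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a constant magnetic field the hard electric screening masses of QCD along and across the field differ. This splitting has been known only at its leading order, $g^4$ in the squared mass, where it is a one-loop effect. We extend it to order $g^6$. The new ingredient is the two-loop anisotropy of the $A_0$ kinetic term. We reduce it to a finite sum-integral for arbitrary $eB/T^2$ and evaluate its $(eB)^2$ term in closed form for arbitrary $\mu/T$. For massless $u,d,s$ quarks in a weak field, the relative splitting at $\mu=0$ is multiplied by $1+4.43\,\alpha_s(2\pi T)$, and its sign reversal with density moves to $\mu/T=1.024-0.85\,\alpha_s$. At $\mu=0$ and arbitrary $eB/T^2$ we also derive the soft $g^5$ term in the splitting of the gauge-invariant Debye mass. Its only nonperturbative input is a constant already measured at zero field.

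## I. Introduction

Color-electric screening in a quark-gluon plasma receives contributions from the scales $T$, $gT$ and $g^2T$. The first of these fixes the mass parameter $m_E$ of electrostatic QCD (EQCD). Without a magnetic field, $m_E^2$ is known through $g^4$ at zero and finite density [1,2], and through $g^6$ in Yang-Mills theory [3]. The softer scales turn $m_E$ into the physical Debye mass $m_D$. They add a logarithm [4] and a nonperturbative constant [5], which has been measured on the lattice [6].

A magnetic field makes screening depend on direction. This has been studied at one loop, for example in Ref. [7], and on the lattice [8]. The most complete perturbative result is due to Haque [9], who obtained the strict-hard pole through $g^4$ with its full dependence on $eB/T^2$. The two-loop term in that result is isotropic. The directional splitting, and the density at which it changes sign, are therefore determined there by one-loop graphs alone.

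Related two-loop calculations include the EQCD gauge coupling [10], the $\mathcal O(\alpha_s)$ electromagnetic susceptibilities [11], and the low-temperature Euler-Heisenberg action of massive QED [12]. None of them gives the coefficient of $(\bm B\cdot\bm DA_0)^2$ in hot QCD, which controls the first hard correction to the splitting.

Here we calculate that coefficient. We start from the source-shifted exchange functional of Ref. [9] and let the temporal source vary in space. No three-loop graph is needed, because the zero-momentum self-energy cancels from the ratio of the two masses. We also determine how the soft sector changes the ratio.

Section II defines the splitting, and Sec. III collects its one-loop ingredients. Section IV constructs the two-loop term at arbitrary field, and Sec. V evaluates it at order $B^2$. The soft correction is derived in Sec. VI. Sections VII and VIII give the checks and results, and Sec. IX summarizes. The appendices contain the intermediate algebra.

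## II. Anisotropic hard matching and the directional splitting

We consider Euclidean $SU(N_c)$ QCD with $N_f$ massless flavors at a common chemical potential $\mu$. The field is $\bm B=B\hat{\bm z}$, and for each flavor $\bm b=q_f\bm B$ and $b_f=|\bm b|$. We use $C_A=N_c$, $C_F=(N_c^2-1)/2N_c$, $T_R=1/2$, $T_F=N_fT_R$ and $\beta_0=(11C_A-4T_F)/3$. The $\overline{\rm MS}$ scale is $\Lambda$, and $L=\ln(\Lambda/4\pi T)$. The expansion in $g$ is taken at fixed $b_f/T^2$ and $\mu/T$.

Two settings are covered:

1. $\mu=0$, with arbitrary field and charges.
2. Arbitrary $\mu$ at order $B^2$, with $\sum_fq_f=0$, as for $u,d,s$ quarks.

In both, $A_0$ decouples from the spatial gluons in the pole equation. In the first, $\Pi_{0i}$ vanishes by Euclidean time reflection. In the second, its term linear in $B$ has one electromagnetic vertex and is proportional to $\sum_fq_f$ at every loop order. Since $\Pi_{0i}$ enters the pole quadratically, it does not contribute at order $B^2$.

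As in Refs. [3,10], we match in background-field gauge [13], choosing Feynman gauge for the quantum gluon. For momentum along or across the field, $s=\parallel,\perp$, the renormalized hard kernel is

$$\Gamma_{00}=m_{E,\rm loc}^2+Z_sk^2+g^2w_sk^4+\cdots ,\tag{1}$$

with $m_{E,\rm loc}^2=g^2\mathcal A_B+\cdots$ and $Z_s=1+g^2z_s+\cdots$. Define

$$Z_\parallel-Z_\perp=g^2\delta_1+g^4\delta_2+\cdots,\qquad \delta_1'=w_\parallel-w_\perp .\tag{2}$$

The zero of Eq. (1) at $k^2=-m_{E,s}^2$ satisfies $m_{E,s}^2[Z_s-g^4\mathcal A_Bw_s+\mathcal O(g^6)]=m_{E,\rm loc}^2$. The right-hand side is the same in both directions, so

$$\mathcal S_E\equiv\frac{m_{E,\perp}^2}{m_{E,\parallel}^2}-1=g^2\delta_1+g^4\left[\delta_2-\mathcal A_B\delta_1'-z_\perp\delta_1\right]+\mathcal O(g^6).\tag{3}$$

Multiplying by $m_{E,\parallel}^2$, which is known through $g^4$ [2,9], gives $m_{E,\perp}^2-m_{E,\parallel}^2$ through $g^6$. The first term of Eq. (3) is the splitting of Ref. [9].

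The density dependence will be expressed through $x=-i\mu/2\pi T$ and

$$H_j=\zeta(j,\tfrac12+x)-(-1)^j\zeta(j,\tfrac12-x),\qquad \ell=-\psi(\tfrac12+x)-\psi(\tfrac12-x)-2\gamma_E .\tag{4}$$

## III. One-loop ingredients

One chirality of a quark Matsubara mode has the three-dimensional kinetic operator

$$Q=\tau_\mu\Pi_\mu=m(\bm x)+i\bm\sigma\cdot\bm\Pi,\qquad \tau_\mu=(1,i\bm\sigma).\tag{5}$$

Here $\bm\Pi$ is the kinetic momentum in the field $\bm b$. For a diagonal color source with eigenvalues $h_i$, normalized to $\sum_ih_i^2=T_R$,

$$m(\bm x)=(2j+1)\pi T-i\mu+gh_iA_0(\bm x).$$

We write $\varepsilon=\operatorname{sgn}\operatorname{Re}m$ and $M=\varepsilon m$. The other chirality has $\bar Q=m-i\bm\sigma\cdot\bm\Pi$, and

$$Q\bar Q=\bm\Pi^2+m^2+\bm\sigma\cdot(\bm\nabla m-\bm b).\tag{6}$$

The proper-time integrals below converge at large $s$ for $|\mu|<\pi T$. Larger $\mu$ is reached by analytic continuation.

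Expanding $-\operatorname{Tr}\ln Q\bar Q$ to second order in $A_0$ gives a proper-time form of the static quark bubble (compare Ref. [7]). With $z=b_fs$,

$$\begin{aligned}\Pi_{00}^{(1),q}={}&g^2T_R\sum_fT\sum_m\int_0^\infty\!\frac{ds\,e^{-sm^2}}{(4\pi s)^{3/2}}\frac{z}{\sinh z}\Big\{-4\cosh z\\&+2s\int_0^1\!d\nu\,e^{-s\Phi}\big[(4m^2+k_\parallel^2)\cosh z+k_\perp^2\cosh\nu z\big]\Big\},\\ \Phi={}&\frac{1-\nu^2}{4}k_\parallel^2+\frac{\cosh z-\cosh\nu z}{2z\sinh z}k_\perp^2 .\end{aligned}\tag{7}$$

Its Taylor coefficients in $\bm k$ give $\delta_1$, $\delta_1'$ and the field dependence of $\mathcal A_B$ and $z_\perp$.

At order $B^2$ and fixed $k^2$, the anisotropic part of the braces is

$$2b_f^2k_\parallel^2s^3\int_0^1\!d\nu\,e^{-s(1-\nu^2)k^2/4}\Big[\frac{1-\nu^2}{2}-\frac{s(1-\nu^2)^2}{48}(4m^2+k^2)\Big].$$

The $s$ integral turns this into $b_f^2k_\parallel^2\,(1-k^2/2M^2+\cdots)/24\pi M^5$. Hence

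$$\delta_1=\mathcal NH_5,\qquad \delta_1'=-\frac{\mathcal NH_7}{8\pi^2T^2},\qquad \mathcal N\equiv\frac{T_R\sum_fb_f^2}{48\pi^2(2\pi T)^4}.\tag{8}$$

At this order $\mathcal A_B$ and $z_\perp$ in Eq. (3) take their zero-field values,

$$\begin{aligned}\mathcal A_0&=\tfrac13T^2\left[C_A+T_F(1-12x^2)\right],\\(4\pi)^2z_0&=-2\beta_0(L+\gamma_E)+\tfrac13C_A+\tfrac43T_F(\ell-1).\end{aligned}\tag{9}$$

These follow from Eqs. (2.23) and (2.24) of Ref. [10], with the fermionic sum-integrals evaluated at nonzero $\mu$.

For Sec. VI we also need the spatial gauge terms $\frac12Z^M_\parallel (F^a_{12})^2+\frac12Z^M_\perp (F^a_{\alpha3})^2$, where $\alpha=1,2$. They follow by adding a diagonal chromomagnetic field to $\bm b$ in the one-loop potential

$$V_1(b_f)=2T\sum_m\int_0^\infty\frac{ds}{s}\frac{e^{-sm^2}}{(4\pi s)^{3/2}}\,z\coth z .$$

Writing $Z^M_\perp-Z^M_\parallel=g^2\delta_M$, we find

$$\delta_M=T_R\sum_f\Big[\frac{V_1'(b_f)}{b_f}-V_1''(b_f)\Big]=\frac45\,\mathcal NH_5+\mathcal O(B^4).\tag{10}$$

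## IV. Two-loop kinetic anisotropy at arbitrary magnetic field

### A. Exchange functional with an inhomogeneous source

The only two-loop vacuum graph that depends on $B$ is quark-gluon exchange. Its quark lines have colors $i,j$ and frequencies $m_1(\bm x),m_2(\bm x)$. The gluon carries $m_3=m_1-m_2$. Placing the vertices at $\bm x,\bm y=\bm X\pm\bm r/2$, we have

$$\begin{aligned}T\,\Gamma_{\rm exch}&=-\frac{g^2}{2}\sum_f\sum_{ij}\mathcal C_{ij}\,T^2\!\sum_{m_1,m_2}\int d^3X\,F,\\F&=-2\int d^3r\,\operatorname{tr}\left[\tau_\mu S_1(\bm x,\bm y)\tau_\nu S_2(\bm y,\bm x)\right]\mathcal D_{\nu\mu}(\bm y,\bm x).\end{aligned}\tag{11}$$

Here $S=Q^{-1}$ and $\mathcal C_{ij}=T_R(1-\delta_{ij}/N_c)$. The factor 2 counts the chiralities, whose two-derivative terms are equal by parity. The Schwinger phases of the quark lines cancel.

We expand in derivatives of the source at $\bm X$. The anisotropy is a traceless tensor, so it can be projected out with a null vector. We substitute

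$$\partial_im_a\to\eta_an_i,\qquad\partial_i\partial_jm_a\to\kappa_an_in_j,\qquad\bm n=(i,0,1).\tag{12}$$

Contracting the kinetic tensor with $n_in_j$ gives $Z_\parallel-Z_\perp$, and all isotropic terms vanish because $\bm n^2=0$. We abbreviate

$$u=\bm n\cdot\bm r,\qquad\omega_a=m_a\kappa_a,\qquad\lambda_a=\eta_a^2+\omega_a .$$

The part of $F$ quadratic in $\bm n$ has the form

$$\mathsf X_{11}\eta_1^2+\mathsf X_{12}\eta_1\eta_2+\mathsf X_{22}\eta_2^2+\mathsf Y_1\kappa_1+\mathsf Y_2\kappa_2 .$$

Integration by parts in $\bm X$ converts it to $G_{11}\eta_1^2+G_{12}\eta_1\eta_2+G_{22}\eta_2^2$, where

$$G_{aa}=\mathsf X_{aa}-\frac{\partial\mathsf Y_a}{\partial m_a},\qquad G_{12}=\mathsf X_{12}-\frac{\partial\mathsf Y_1}{\partial m_2}-\frac{\partial\mathsf Y_2}{\partial m_1}.\tag{13}$$

A calculation in a constant electric field would miss the $\mathsf Y_a$ terms. A difference between constant-field and static-limit responses is familiar from the one-loop electric susceptibility [14].

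The color sums are $\sum\mathcal C_{ij}h_i^2=T_RC_F$ and $\sum\mathcal C_{ij}h_ih_j=T_R(C_F-C_A/2)$. With $G_\Sigma=G_{11}+G_{12}+G_{22}$,

$$\delta_2=-T_R\sum_fT^2\sum_{m_1,m_2}\Big[C_FG_\Sigma-\frac{C_A}{2}G_{12}\Big]_{A_0=0}.\tag{14}$$

### B. Quark and gluon propagators

We write the heat kernel of Eq. (6) as a worldline integral [15] and keep the magnetic field in the Gaussian weight. Let $t\in[-\frac12,\frac12]$ parametrize the path. Measured from $\bm X$ and projected on $\bm n$, the classical path is

$$\xi(t)=\bm n\cdot\frac{e^{\Omega t}-\cosh(\Omega/2)}{2\sinh(\Omega/2)}\,\bm r,\qquad \Omega=2is\,\bm b\times .$$

The fluctuation about it is a periodic field of zero mean, minus its endpoint value. The projected periodic field has variance

$$\mathcal C=2s\sum_{j\ne0}\bm n\cdot\frac{1}{(2\pi j)^2+\Omega^2}\,\bm n=\frac s6-\frac{s(z\coth z-1)}{2z^2}.$$

The $t$-averaged fluctuation therefore has variance $\mathcal C$, and its $t$-averaged square has mean $2\mathcal C$.

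Let a bar denote the average over $t$. Through second order in $\bm n$, the kernel without its Schwinger phase is

$$\begin{aligned}K={}&\frac{z/\sinh z}{(4\pi s)^{3/2}}\exp\Big[-sm^2-\frac{r_\parallel^2+r_\perp^2z\coth z}{4s}\Big]\\&\times\exp\Big[-2sm\eta\,\bar\xi+2s^2m^2\eta^2\mathcal C-s\lambda\big(\overline{\xi^2}+2\mathcal C\big)\Big]\\&\times\mathcal T\exp\Big\{s\!\int\!dt\,\bm\sigma\cdot\big[\bm b-(\eta+\kappa\xi)\bm n\big]\Big\},\end{aligned}\tag{15}$$

with later $t$ ordered to the left. The propagator $S=\bar Q(Q\bar Q)^{-1}$ is

$$\begin{aligned}S&\equiv a+\bm\sigma\cdot\bm V=\Big(m+\frac{\eta u}{2}+\frac{\kappa u^2}{8}-\bm\sigma\cdot\hat{\bm\nabla}\Big)\int_0^\infty\!ds\,K,\\ \hat{\bm\nabla}&=\partial_{\bm r}+\tfrac12\bm n(\eta\partial_m+\kappa\partial_\eta)-\tfrac i2\bm b\times\bm r .\end{aligned}\tag{16}$$

Because $\sigma_2Q^T\sigma_2=Q|_{\bm b\to-\bm b}$, the return line is $S_2(\bm y,\bm x)=\tilde a-\bm\sigma\cdot\tilde{\bm V}$. The tilde denotes Eq. (16) for line 2 with $\bm b\to-\bm b$.

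The gluon operator is $\Pi^2\delta_{\mu\nu}+N_{\mu\nu}$, with $N_{\mu\nu}=2[\Pi_\mu,\Pi_\nu]$. At the midpoint, $N_{0i}=-N_{i0}=2i\eta_3n_i$. The same construction at $\bm b=0$ gives

$$\mathcal D_{\nu\mu}=\delta_{\nu\mu}\Big(D_0-\frac{\lambda_3u^2}{12}D_1\Big)-N_{\nu\mu}D_1+2\eta_3^2n_\nu n_\mu D_2,\tag{17}$$

where $D_j=(-\partial/\partial M_3^2)^j\,e^{-M_3r}/4\pi r$. The spin trace in Eq. (11) then yields

$$\begin{aligned}F=8\int d^3r\Big\{&\Big(D_0-\frac{\lambda_3u^2}{12}D_1\Big)\big(a\tilde a+\bm V\cdot\tilde{\bm V}\big)\\&+2i\eta_3D_1\,\bm n\cdot(\bm V\times\tilde{\bm V})-2\eta_3^2D_2\,(\bm n\cdot\bm V)(\bm n\cdot\tilde{\bm V})\Big\}.\end{aligned}\tag{18}$$

### C. Ultraviolet and static regions

Equation (18) is written in three dimensions. Two prescriptions make its frequency sum equal to the strict-hard result of dimensional regularization.

*Large frequencies.* The anisotropic terms contain at least two powers of $\bm b$. They fall with the sixth power of the frequencies when all are scaled together, and the quark-loop sum at fixed $m_3$ also converges. The remaining region is $m_2\to\infty$ at fixed $m_1$, together with its mirror image.

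In that region a field insertion on line 2 or on the gluon gives a summable term of order $m_2^{-2}$. Without such an insertion, the graph is proportional to

$$\int_{\bm p}\operatorname{tr}[S_1(P)\gamma_\mu]\;T\sum_{m_2}\int_{\bm p'}\frac{P'_\mu}{P'^2R^2},\qquad R=P-P' .$$

Split $P'=\frac12P+\frac12(P'-R)$. The pole of the first term, and any regulator-dependent constant accompanying it, multiplies $\int\operatorname{tr}[\gamma\cdot P\,S_1]$. By the Dirac equation this is field independent in every dimension, so it does not contribute.

The second term is odd under $P'\leftrightarrow R$. Its vacuum part vanishes in dimensional regularization, and also with any cutoff that respects this exchange. Its thermal part is finite.

We may therefore work in three dimensions and sum over $m_2$ with a smooth cutoff centered at $m_2=m_1/2$. In particular, $\delta_2$ is finite.

*Static gluon.* Strict matching expands the static gluon propagator in $m_3$ before integrating over momentum. The Fourier transforms of the resulting powers $q^{-2j}$ have no poles in three dimensions. They reproduce the part of $D_j$ that is even in $M_3$. For the zero mode we therefore keep this even part and then set $m_3=0$.

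With these prescriptions, Eqs. (13)–(18) determine $\delta_2$ for arbitrary $b_f/T^2$.

## V. Weak-field evaluation

### A. Spatial integrals

At order $B^2$, rotational invariance and $\bm n^2=0$ make $F$ a multiple of $(\bm n\cdot\bm b)^2$. This is a polynomial identity in $\bm b$, so its coefficient can be computed with $\bm b$ null as well. Appendix A lists the resulting propagator, and Appendix B performs the $\bm r$ integral.

From here on we remove a factor $b_f^2/8640\pi^2$ from $F$ and the $G$'s. They are homogeneous of degree $-6$ in the frequencies and even under a common sign change. By the symmetry $1\leftrightarrow2$, two regions suffice. All decimal coefficients in this section and in the appendices are exact.

In region I the quark frequencies have equal signs. We scale them to $m_1=1$, $m_2=t$ and $m_3=\tau=1-t>0$, and find

$$\begin{aligned}G_{11}&=346.5\,t-373.5-202.5\,t^{-1}+175.5\,\tau^{-1},\\G_{22}&=166.5\,t^{-1}+121.5\,t^{-2}+22.5\,t^{-3}+225\,t^{-6}+175.5\,\tau^{-1},\\G_{12}&=-78-243\,t^{-1}-270\,t^{-2}-60\,t^{-3}-351\,\tau^{-1}.\end{aligned}\tag{19}$$

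In region II the signs are opposite. We take $m_1=y$, $m_2=-y'$ and $m_3=y+y'=1$. With $e_j=y^{-j}+y'^{-j}$,

$$\begin{aligned}G_\Sigma&=90e_1+36e_2-37.5e_3-225e_6,\\G_{12}&=414+477e_1+90e_2-60e_3 .\end{aligned}\tag{20}$$

### B. Matsubara sums

Two-loop vacuum integrals in which one mass is the sum of the other two are known to factorize [16]. Here the factorization can be exhibited directly. In all regions, both $G_\Sigma$ and $G_{12}$ have the form

$$G=\frac{\varepsilon_1}{2m_1^6}\Big[\varepsilon_2\,\mathcal U\Big(\frac{m_2}{m_1}\Big)+\varepsilon_3\,\mathcal V\Big(\frac{m_3}{m_1}\Big)\Big]+(1\leftrightarrow2),\tag{21}$$

where the exchange reverses the signs of $m_3$ and $\varepsilon_3$. Partial fractions of Eqs. (19) and (20) give

$$\begin{aligned}\mathcal U_\Sigma(t)&=346.5\,t-226.5-279\,t^{-1}-148.5\,t^{-2}-37.5\,t^{-3},\\ \mathcal V_\Sigma(\tau)&=-346.5\,\tau-330+279\,\tau^{-1}+130.5\,\tau^{-2}-18\,\tau^{-3}-18\,\tau^{-4},\\ \mathcal U_{12}(t)&=-78+108\,t^{-1}+81\,t^{-2}+115.5\,t^{-3},\\ \mathcal V_{12}(\tau)&=-78-108\,\tau^{-1}-27\,\tau^{-2}-297\,\tau^{-3}-297\,\tau^{-4}+414\,\tau^{-6}.\end{aligned}\tag{22}$$

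The terms with $\varepsilon_3$ are the part odd in $M_3$, so they are omitted for the static gluon.

Use units $2\pi T=1$, so that $m_{1,2}\in\mathbb Z+\frac12+x$ and $m_3\in\mathbb Z$. The two halves of Eq. (21) contribute equally. With the cutoff of Sec. IV C, the sums over $m_2$ at fixed $m_1$ are

$$\begin{gathered}\sum(M_2-M_3)=\tfrac14-x^2,\qquad\sum\varepsilon_2=m_1-2x,\qquad\sum\varepsilon_3=m_1,\\ \sum\Big(\frac{\varepsilon_2}{m_2}-\frac{\varepsilon_3}{m_3}\Big)=\ell,\qquad\sum\frac{\varepsilon_2}{m_2^j}=H_j,\qquad\sum\frac{\varepsilon_3}{m_3^j}=[1-(-1)^j]\zeta(j),\end{gathered}\tag{23}$$

for $j\ge2$. The remaining sum over $m_1$ produces another $H_j$.

The $\tau^{-6}$ term must first be combined with its mirror image. This gives $207\,\varepsilon_3(\varepsilon_1-\varepsilon_2)/m_3^6$, whose sum is $828\,\zeta(5)$.

Equation (14) now becomes

$$\delta_2=\frac{\mathcal N}{(4\pi)^2}\left[C_F\mathcal K_F+C_A\mathcal K_A\right]+\mathcal O(B^4),\tag{24}$$

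where $\mathcal K_F=-\frac1{45}\sum G_\Sigma$ and $\mathcal K_A=\frac1{90}\sum G_{12}$ are

$$\begin{aligned}\mathcal K_F={}&-\frac{77}{10}\Big(\frac14-x^2\Big)H_7-\frac{151}{15}xH_6+\Big(\frac{371}{30}+\frac{31}{5}\ell\Big)H_5\\&+\frac{33}{10}H_2H_4+\frac56H_3^2+\frac45\zeta(3)H_3,\end{aligned}\tag{25}$$

$$\begin{aligned}\mathcal K_A={}&\frac{26}{15}xH_6+\Big(\frac65\ell-\frac{26}{15}\Big)H_5+\frac9{10}H_2H_4\\&+\frac{77}{60}H_3^2-\frac{33}{5}\zeta(3)H_3+\frac{46}{5}\zeta(5).\end{aligned}\tag{26}$$

Both functions are real for real $\mu$.

## VI. Soft correction to the gauge-invariant Debye mass

At $\mu=0$, Euclidean time reflection remains a symmetry in the magnetic field. The Debye mass in each direction can then be defined, as in Ref. [5], by the slowest decay of correlators of gauge-invariant operators odd under it.

For isotropic EQCD, Ref. [5] treats $A_0$ as a heavy adjoint particle. The Debye mass is its perturbatively matched rest mass plus the energy of a static adjoint source in three-dimensional Yang-Mills theory:

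$$m_D=m_E+\frac{N_cg^2T}{4\pi}\ln\frac{m_E}{g^2T}+c_{N_c}g^2T+\mathcal O(g^3T).\tag{27}$$

For $SU(3)$, $c_3=1.65(6)$ [6]. Error terms in this section are understood up to logarithms of $g$.

In the anisotropic theory we change coordinates to $x_3'=(Z^M_\parallel/Z^M_\perp)^{1/2}x_3$. The spatial gauge action becomes isotropic. The normalized kinetic matrix of $A_0$ becomes $\operatorname{diag}(1,1,1+\Delta)$, with

$$\Delta=g^2(\delta_1-\delta_M)+\mathcal O(g^4).$$

Gauge invariance fixes the coupling of a static source, so its energy is now the same in every direction. Recoil, $A_0$ loops and higher-dimension operators affect the mass difference only at $\mathcal O(g^5T)$. Through $g^4T$, the direction dependence therefore lies entirely in the one-loop rest mass.

For propagation along a principal axis $\hat{\bm s}$, let $m_s$ be the tree-level mass. Rescale $A_0$ so that its kinetic matrix is $1+h$ with $h\hat{\bm s}=0$. With a gluon mass $m_g$ as infrared regulator and $\bm p=im_s\hat{\bm s}$, the one-loop shift through first order in $h$ is

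$$-\frac{N_cg^2T}{2m_s}\int_{\bm q}\frac{(2\bm p+\bm q)^2+2\,\bm q\cdot h\bm q}{(q^2+m_g^2)(q^2+2\bm p\cdot\bm q+\bm q\cdot h\bm q)} .\tag{28}$$

At $h=0$ this is $(N_cg^2T/4\pi)\ln(m_s/m_g)$ plus a constant. The corresponding subtraction in the static theory is independent of direction.

The term linear in $h$ is infrared finite. In dimensional regularization it equals

$$-\frac{N_cg^2T}{2m_s}\int_{\bm q}\frac{\bm q\cdot h\bm q\,(1+4m_s^2/q^2)}{(q^2+2\bm p\cdot\bm q)^2}=-\frac{N_cg^2T}{2}\Big(-\frac1{8\pi}+\frac1{4\pi}\Big)\operatorname{tr}h .\tag{29}$$

Across the field, $m_s=m_E$ and $\operatorname{tr}h=\Delta$. Along it, $m_s=m_E(1-\Delta/2)$ and $\operatorname{tr}h=-2\Delta$. The perpendicular mass in the rescaled coordinates thus exceeds the parallel one by

$$\frac\Delta2\Big(m_E+\frac{N_cg^2T}{4\pi}\Big)-\frac{3\Delta N_cg^2T}{16\pi}=\frac\Delta2\Big(m_E-\frac{N_cg^2T}{8\pi}\Big).$$

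Undoing the rescaling gives

$$\mathcal S_D\equiv\frac{m_{D,\perp}^2}{m_{D,\parallel}^2}-1=g^2\delta_M+g^2(\delta_1-\delta_M)\,\frac{m_E-N_cg^2T/8\pi}{m_D}+\mathcal O(g^4).\tag{30}$$

## VII. Analytic validation

### A. Comparison with known coefficients

For $u,d,s$ quarks at $\mu=0$, Eqs. (8) and (9) give $\mathcal A_0\delta_1/T^2=4.354\times10^{-5}(eB/T^2)^2$. The entries of Table I of Ref. [9] at $eB/T^2=0.25$, which include higher powers of $B$, correspond to the coefficient $4.351\times10^{-5}$.

The normalization of Eq. (18) and the summation prescription can be tested at two loops by setting $\eta_a=\kappa_a=0$ with $\bm b$ real. The $B^2$ term of Eq. (18) is then $b_f^2/48\pi^2$ times $t-3+t^{-2}$ in region I, and the same factor times $2-e_2$ in region II. Equation (23) gives the $\mu$-dependent free energy per color and flavor as

$$\frac{b_f^2}{24\pi^2}\Big\{\ell-\frac{\alpha_sC_F}{16\pi}\big[(1-4x^2)H_3+16xH_2-20\ell\big]\Big\}.$$

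This reproduces the density dependence of the hard magnetic susceptibility in Eq. (4.1) of Ref. [11], which was obtained by integration-by-parts reduction in $d$ dimensions.

### B. Soft-gluon limit

The terms of Eq. (19) that are odd in $M_3$ must agree, as $m_3\to0$, with a soft gluon loop attached to the one-loop action. This tests the new coefficients without using Appendix A or B.

Set $\bm n\cdot\bm b=1$. By Sec. III, one quark mode generates the anisotropic operators

$$T\operatorname{tr}\big\{m^{-5}\big[c_E(\bm b\cdot\bm{\mathcal E})^2+c_M(\bm b\cdot\bm{\mathcal B})^2\big]\big\},\qquad c_E=\frac1{48\pi},\quad c_M=-\frac1{60\pi},$$

where $\bm{\mathcal E}$ and $\bm{\mathcal B}$ are the color fields multiplied by $g$. Contracting an off-diagonal fluctuation $a_\mu$ with Eq. (17) at coincident points gives

$$\langle\operatorname{tr}(\bm b\cdot\bm{\mathcal E})^2\rangle=\frac{10\omega_3-29\eta_3^2}{24\pi M_3},\qquad\langle\operatorname{tr}(\bm b\cdot\bm{\mathcal B})^2\rangle=\frac{2\omega_3-7\eta_3^2}{24\pi M_3},$$

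and $\langle\operatorname{tr}a_0^2\rangle=-M_3/2\pi$. Let $\bar m$ and $\bar\eta$ be the averages over the two quark lines. Including the expansion of $m^{-5}$ in $a_0$, the predicted odd part of $-F$, in the normalization of Eq. (18), is

$$\frac{c_E\langle\operatorname{tr}(\bm b\cdot\bm{\mathcal E})^2\rangle+c_M\langle\operatorname{tr}(\bm b\cdot\bm{\mathcal B})^2\rangle}{\bar m^5}+c_E\Big[\frac{15\bar\eta^2}{\bar m^7}-\frac{5\bar\eta\eta_3}{\bar m^6}\frac{\partial}{\partial m_3}\Big]\langle\operatorname{tr}a_0^2\rangle .$$

After integration by parts, at $\bar m=1$ and in the normalization of Sec. V, this predicts

$$F_{\rm odd}\simeq175.5\,\frac{\eta_3^2}{M_3}-765\,\varepsilon_3\bar\eta\eta_3+1350\,M_3\bar\eta^2 .\tag{31}$$

Equation (19) gives the same three numbers. The first is the residue at $\tau=0$. The second is $G_{11}-G_{22}$ at $t=1$. The third is $-3G_\Sigma(1)-G_\Sigma'(1)=1035+315$.

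## VIII. Results

### A. Strict-hard splitting

At $\mu=0$ and arbitrary field, the splitting is given by Eq. (3) with the sum-integral of Sec. IV. At order $B^2$ and arbitrary density, Eqs. (8), (9) and (24) give

$$\boxed{\begin{aligned}\mathcal S_E=g^2\mathcal N\Big\{H_5+\frac{g^2}{(4\pi)^2}\Big[&C_F\mathcal K_F+C_A\mathcal K_A+\frac{2\mathcal A_0}{T^2}H_7\\&+\Big(2\beta_0(L+\gamma_E)-\frac{C_A}{3}-\frac43T_F(\ell-1)\Big)H_5\Big]\Big\}.\end{aligned}}\tag{32}$$

The explicit logarithm cancels the running of the leading factor $g^2$. At this order in $B$, the mass at an angle $\theta$ to the field is $m_E^2(\theta)=m_{E,\parallel}^2(1+\mathcal S_E\sin^2\theta)$.

At $\mu=0$ the even $H_j$ vanish, the odd ones are $2(2^j-1)\zeta(j)$, and $\ell=4\ln2$. Then

$$\begin{aligned}\mathcal K_F&=\frac{2618}{15}\zeta(3)^2+\Big(\frac{11501}{15}+\frac{7688}{5}\ln2\Big)\zeta(5)-\frac{9779}{20}\zeta(7)\simeq1659.3,\\ \mathcal K_A&=\frac{2387}{15}\zeta(3)^2+\Big(\frac{1488}{5}\ln2-\frac{1474}{15}\Big)\zeta(5)\simeq341.9 .\end{aligned}\tag{33}$$

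For $N_c=N_f=3$, physical charges and $\Lambda=2\pi T$,

$$\mathcal S_E=\frac{31\zeta(5)}{1152\pi^6}\,g^2\Big(\frac{eB}{T^2}\Big)^2\left[1+4.43\,\alpha_s+\mathcal O(\alpha_s^2)\right].\tag{34}$$

Reference [9] uses $\alpha_s=0.2626$ at $T=0.4$ GeV, for which the bracket is about 2.2. The correction is then as large as the leading term, so the leading-order splitting is not quantitatively reliable at that temperature.

### B. Chemical-potential dependence

The weak-field splitting first changes sign at the zero of $H_5$, which lies at $\mu/2\pi T=0.1630$. There $\mathcal K_F=-221.6$, $\mathcal K_A=-37.2$, $H_7=-106.6$ and $dH_5/d(\mu/2\pi T)=-449.2$. Expanding Eq. (32) about this point gives, for $N_c=N_f=3$,

$$\frac{\mu_*}{T}=1.024-0.85\,\alpha_s+\mathcal O(\alpha_s^2).\tag{35}$$

Interactions thus move the reversal to lower density. The coefficient is independent of $\Lambda$, because the scale logarithm multiplies $H_5$.

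### C. Gauge-invariant splitting

Inserting Eq. (27) into Eq. (30) gives, at $\mu=0$ and arbitrary $eB/T^2$,

$$\boxed{\mathcal S_D=g^2\delta_1-g^2(\delta_1-\delta_M)\frac{N_cg^2T}{4\pi m_E}\Big[\ln\frac{m_E}{g^2T}+\frac12+\frac{4\pi c_{N_c}}{N_c}\Big]+\mathcal O(g^4),}\tag{36}$$

where $m_E=g\sqrt{\mathcal A_B}$ and the error is again up to logarithms. This fixes $m_{D,\perp}^2-m_{D,\parallel}^2$ through $g^5$. It also shows that the leading strict-hard splitting is the leading splitting of the physical Debye mass. In a weak field $\delta_1-\delta_M=\delta_1/5$, so the soft term acts on only one fifth of the anisotropy.

## IX. Summary and outlook

We have extended the directional splitting of the hard electric screening mass from order $g^4$ to order $g^6$. The two-loop coefficient is a finite sum-integral at arbitrary field. At order $B^2$ it is the combination of Hurwitz zeta functions in Eqs. (25) and (26), valid at any density. At zero density we have also obtained the soft $g^5$ term in the splitting of the gauge-invariant Debye mass.

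The sum-integral has not been evaluated beyond order $B^2$. At nonzero density, higher powers of $B$ would also require corrections to the $A_0F_{12}$ mixing. The isotropic part of $m_E^2$ at order $g^6$ remains a three-loop problem. Completing the splitting of $m_D^2$ at order $g^6$ requires, in addition to the hard term found here, the next order of the heavy-particle expansion of Sec. VI.

## Appendix A: Weak-field quark propagator

Take $\bm n^2=\bm b^2=0$ and $\bm n\cdot\bm b=1$. Define $\bm l=\bm n\times\bm b$, $v=\bm b\cdot\bm r$ and $w=\bm l\cdot\bm r$. Then $\mathcal C=s^3/90$ and

$$\xi(t)=ut+\big(isw-\tfrac23s^2vt\big)\big(t^2-\tfrac14\big).$$

Through second order in both $\bm n$ and $\bm b$, Eq. (15) is $K=(4\pi s)^{-3/2}e^{-sm^2-r^2/4s+\phi}\,U$, with

$$\begin{aligned}\phi&=\frac{sv^2}{12}+\frac{i m\eta s^2w}{3}+\frac{m^2\eta^2s^5}{45}-\lambda s\Big(\frac{u^2}{12}-\frac{s^2w^2}{30}+\frac{s^2uv}{90}+\frac{s^3}{45}\Big),\\U&=e^{s\bm\sigma\cdot(\bm b-\eta\bm n)}+\frac{i\kappa s^2}{6}\big[sw+\bm\sigma\cdot(w\bm n-u\bm l)\big].\end{aligned}\tag{A1}$$

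Each power $s^j$ integrates to $D_j$ with mass $M$. Equation (16) then gives the following terms, labeled by their orders in $(\bm n,\bm b)$. We set $M=1$ and omit the common factor $e^{-r}/4\pi$. Powers of $M$ are restored by dimensions, and every term even in $\bm r$ carries a factor $\varepsilon$.

| order | $a$ | $\bm V$ |
|---|---|---|
| (0,0) | $\frac1r$ | $\frac{1+r}{r^3}\bm r$ |
| (0,1) | $\frac{v}{2r}$ | $\frac12\bm b$ |
| (0,2) | $\frac{v^2}{24}$ | $\frac v6\bm b+\frac{v^2}{24r}\bm r$ |
| (1,0) | $0$ | $\frac{i\eta}{2r}\bm n\times\bm r$ |
| (1,1) | $\frac{i\eta}{12}(r-2)w$ | $\frac{i\eta}{12}[2(1+r)\bm l+w\bm r]$ |
| (1,2) | $\frac{i\eta}{24}(1+r)vw$ | $\frac{i\eta}{48}[2(1+r+r^2)w\bm b+2(1+r)v\bm l+v^2\bm n\times\bm r]$ |
| (2,0) | $\frac{u^2}{24}(\frac{3\omega}{r}-\lambda)$ | $\frac{\omega-2\eta^2}{12}u\bm n-\frac{\lambda u^2}{24r}\bm r$ |

At order (2,1),

$$\begin{aligned}48\,a={}&2(\omega-\eta^2)(1+r)u-\lambda u^2v,\\48\,\bm V={}&2[\omega(1+r+r^2)-\eta^2(3+3r+r^2)]\bm n+[3\omega-\lambda(1+r)]u^2\bm b\\&-2\eta^2(1+r)w\,\bm n\times\bm r-2\omega u\bm r .\end{aligned}\tag{A2}$$

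The angular averages needed below are $\langle uv\rangle=-\langle w^2\rangle=r^2/3$ and $\langle u^2v^2\rangle=2r^4/15$.

At order (2,2) the other two lines are free, so only the averages of $a$ and $\bm r\cdot\bm V$ enter. They are $\langle a\rangle=(\eta^2\alpha_\eta+\omega\alpha_\omega)/4320$ and $\langle\bm r\cdot\bm V\rangle=r^2(\eta^2\nu_\eta+\omega\nu_\omega)/4320$, where

$$\begin{aligned}\alpha_\eta&=-450-450r-210r^2-60r^3-6r^4+4r^5,\\ \alpha_\omega&=180+180r+90r^2+30r^3-6r^4-r^5,\\ \nu_\eta&=150+150r+72r^2+22r^3+4r^4,\\ \nu_\omega&=-60-60r-30r^2-10r^3-r^4 .\end{aligned}\tag{A3}$$

With the exponential restored, these expressions satisfy $(m+\kappa u^2/8)a+\partial_{\bm r}\cdot\bm V=0$ order by order for $r>0$, as the Dirac equation requires.

## Appendix B: Radial integrals

Insert Appendix A into Eq. (18) and average over angles. Let $\rho=M_1r$, $\rho'=M_2r$, $\rho_3=M_3r$ and $\sigma=\varepsilon_1\varepsilon_2$. In the normalization of Sec. V,

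$$\begin{aligned}F=\int_0^\infty\!dr\,r^5e^{-\rho-\rho'-\rho_3}\Big[&\sum_{a=1,2}(\eta_a^2\mathsf A_a+\omega_a\mathsf B_a)-\eta_1\eta_2\mathsf C\\&-\lambda_3\mathsf P-\eta_3^2\mathsf R-\eta_3(\eta_1\mathsf T_1-\eta_2\mathsf T_2)\Big].\end{aligned}\tag{B1}$$

The functions $\mathsf A_a$ and $\mathsf B_a$ have both factors of $\bm n$ on quark line $a$, while $\mathsf C$ has one on each quark line. The functions $\mathsf P$, $\mathsf T_a$ and $\mathsf R$ come from the $\lambda_3$, $\eta_3$ and $\eta_3^2$ terms of Eq. (18), respectively.

With $J=(1+\rho)/\rho^2$, $J'=(1+\rho')/\rho'^2$, $W=(1+\rho')/\rho+(1+\rho)/\rho'$, and the polynomials (A3) evaluated at $\rho$,

$$\begin{aligned}\mathsf A_1={}&\frac{\sigma\rho'\alpha_\eta}{\rho^6}+\frac{(1+\rho')\nu_\eta}{\rho^5}+\frac{30\sigma(9+9\rho+4\rho^2+\rho^3)}{\rho^4}\\&+\frac{30J+2}{\rho}-\frac{40}{\rho\rho'}-\frac4{\rho'}-1-\sigma,\\ \mathsf B_1={}&\frac{\sigma\rho'\alpha_\omega}{\rho^6}+\frac{(1+\rho')\nu_\omega}{\rho^5}-\frac{30\sigma(3+3\rho+2\rho^2)}{\rho^4}\\&+\frac{8+3\sigma-30J}{\rho}+\frac{20}{\rho\rho'}-\frac4{\rho'}-1-\sigma,\\ \mathsf C={}&10+\frac4\rho+\frac4{\rho'}+\frac{40}{\rho\rho'}+10\sigma(1+2J+2J'+12JJ'),\\ \mathsf P={}&\frac{(1+\sigma)(\rho+\rho')-4+4W}{\rho_3},\\ \mathsf R={}&\frac{1+\rho_3}{\rho_3^3}\big[24-540\sigma+12(\rho+\rho')+120W\big],\\ \mathsf T_1={}&\frac1{\rho_3}\Big[12+\frac{120}{\rho'}-\frac{48(1+\rho')}{\rho}-60\sigma(1+6J)\Big].\end{aligned}\tag{B2}$$

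The functions with index 2 follow from $\rho\leftrightarrow\rho'$.

In both regions of Sec. V, $M_1+M_2+M_3=2$. Every integral is therefore $\int_0^\infty dr\,r^je^{-2r}=j!/2^{j+1}$ with $j\ge0$. We use the same letters for the integrated functions. In region I,

$$\begin{aligned}\mathsf A_1&=360.75-283.5\,t-18\,t^{-1},\\ \mathsf A_2&=-6.75+27\,t^{-1}+76.5\,t^{-2}+97.5\,t^{-3}+90\,t^{-4}-225\,t^{-6},\\ \mathsf B_1&=-138.75+111.75\,t+4.5\,t^{-1},\\ \mathsf B_2&=-6.75+11.25\,t^{-1}-49.5\,t^{-2}-37.5\,t^{-3}-30\,t^{-4}+90\,t^{-6},\\ \mathsf C&=63+108\,t^{-1}+67.5\,t^{-2},\\ \tau\mathsf P&=2.25+6.75\,t+4.5\,t^{-1},\qquad\tau\mathsf R=135\,t^{-1}-54,\\ \tau\mathsf T_1&=45\,t^{-1}-279-36\,t,\qquad\tau\mathsf T_2=9-189\,t^{-1}-90\,t^{-2}.\end{aligned}\tag{B3}$$

In region II,

$$\begin{aligned}\mathsf A_1&=225y^{-6}-90y^{-4}-82.5y^{-3}-54y^{-2}-54y^{-1}-18y'^{-1},\\ \mathsf B_1&=-90y^{-6}+30y^{-4}+22.5y^{-3}+27y^{-2}+13.5y^{-1}+4.5y'^{-1},\\ \mathsf T_1&=90+81y^{-1}+90y^{-2}+45y'^{-1},\\ \mathsf C&=-162e_1-67.5e_2,\qquad\mathsf P=4.5e_1-9,\qquad\mathsf R=135e_1+216,\end{aligned}\tag{B4}$$

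with index 2 obtained from $y\leftrightarrow y'$. Finally, Eq. (B1) gives

$$\begin{gathered}\mathsf X_{aa}=\mathsf A_a-\mathsf P-\mathsf R-\mathsf T_a,\qquad\mathsf X_{12}=2\mathsf P+2\mathsf R+\mathsf T_1+\mathsf T_2-\mathsf C,\\ \mathsf Y_1=m_1\mathsf B_1-m_3\mathsf P,\qquad\mathsf Y_2=m_2\mathsf B_2+m_3\mathsf P .\end{gathered}\tag{B5}$$

The $\mathsf Y_a$ are homogeneous of degree $-5$. Restoring their overall scale and differentiating as in Eq. (13) yields Eqs. (19) and (20).
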